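\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{I}}
\newcommand{\Is}{\mathrm{I}_{\mathrm s}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Ui}{\mathrm{U}^\imath}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Hopf algebra structures and quantum symmetric pairs}
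\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $\imath$quantum group $\Ui$ deforms the Hopf algebra $U(\kk)$ attached to a symmetric pair $(\g,\kk)$. It is a coideal subalgebra, but in general not a Hopf subalgebra, of the quantum group of $\g$. For the oldest example, the Gavrilik--Klimyk algebra $U_q'(\mathfrak{so}_n)$, it has not been known whether some other comultiplication makes it a Hopf algebra.

We show that $U'_q(\mathfrak{so}_n)$ has no Hopf or quasi-Hopf algebra structure when $n\geq3$ and $q$ is not a root of unity. For generic $q$ we answer the question for all quasi-split pairs with $\g$ simple: such a structure exists only for $\g=\mathfrak{sl}_2$. We also exclude it for every Satake diagram with at least two split nodes. The main tool is the specialisation of the K-matrix in the De Concini--Kac--Procesi integral form.
\end{abstract}

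\maketitle

\section{Introduction}

\subsection{}
Let $\g$ be a complex simple Lie algebra with an involution $\theta$, and let $\kk=\g^\theta$. Let $\U$ be the Drinfeld--Jimbo quantum group of $\g$. The pair $(\g,\kk)$ is quantized by a coideal subalgebra $\Ui\subset\U$, the \emph{$\imath$quantum group} \cite{Le03,Ko14,BW18}. For $(\mathfrak{sl}_n,\mathfrak{so}_n)$ this is the algebra $U_q'(\mathfrak{so}_n)$ of Gavrilik and Klimyk \cite{GK91,No96}.

The comultiplication of $\U$ does not restrict to $\Ui$. This does not decide whether the abstract algebra $\Ui$ carries a Hopf algebra structure, which would give a tensor product of its modules. Already for $U_q'(\mathfrak{so}_3)$ no such structure is known; see \cite{HKP99}. There is no formal obstruction: if $\kk$ is semi-simple, the $\hbar$-adic version of $\Ui$ is isomorphic to $U(\kk)[[\hbar]]$ by Whitehead's lemma. Moreover, for pairs of diagonal type $\Ui$ is isomorphic to a quantum group.

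\subsection{}
We work over $\F=\overline{\C(q)}$. A Satake diagram is \emph{quasi-split} if it has no black nodes. We call a white node \emph{split} if it is fixed by the diagram involution and has no black neighbour.

\begin{thmintro}\label{main}
Let $\g$ be simple. Assume that the Satake diagram is quasi-split, or that it has at least two split nodes. Then the $\F$-algebra $\Ui$ admits a Hopf or quasi-Hopf algebra structure if and only if $\g=\mathfrak{sl}_2$.
\end{thmintro}

For the original example $q$ need not be generic.

\begin{thmintro}\label{GK}
Let $n\geq3$, and let $q\in\C^\times$ not be a root of unity. Then $U'_q(\mathfrak{so}_n)$ admits no Hopf or quasi-Hopf algebra structure.
\end{thmintro}

No compatibility with $\U$ and no regularity at $q=1$ is assumed of the comultiplication. In \S\ref{ex} we obtain the same conclusion for the $q$-Onsager algebra. Our arguments do not cover the diagrams which have black nodes and at most one split node, such as AII. For these we leave the question open.

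\subsection{}
The automorphism group of a Hopf algebra is transitive on its characters. Besides the counit $\varepsilon$ of $\U$, the algebra $\Ui$ often has \emph{nonclassical} characters. These have a pole at $q=1$ on the usual generators, so the limit $U(\kk)$ does not see them. They are regular on the De Concini--Kac--Procesi form, where the K-matrix specialises at each of them to an automorphism of $\g$. From this we deduce that $\varepsilon$ is determined by its values on central elements and units, whereas a nonclassical character is not. Hence no automorphism can exchange them. The Hermitian cases and the split type $B_n$ are treated separately, by direct computations.

\subsection{}
Winding automorphisms are a standard tool \cite{BG02}. Kirkman and Musson \cite{KM03} studied the analogous question for down-up algebras by means of characters and their extensions. The nonclassical modules of $U'_q(\mathfrak{so}_n)$ are described in \cite{HKP99,IK05}. The centre of $\Ui$ was determined by Kolb and Letzter \cite{KL08}, and its construction from K-matrices is due to Kolb \cite{Ko20}. The integral form of $\Ui$ was studied by Song \cite{So24}, and Lemma~\ref{le:lat} adapts his argument on Poisson generators. Its relation with twisted conjugacy classes appears in the work of Song and Zhang \cite{SZ26}.

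\section{Preliminaries}

This section fixes notation and states the published results that we use.

\subsection{Quantum groups}
Let $(a_{ij})_{i,j\in\I}$ be the Cartan matrix of $\g$, with Chevalley generators $e_i,f_i,h_i$, simple roots $\alpha_i$ and root lattice $Q$. Let $\U$ be the quantum group over $\F$, with generators $E_i,F_i,K_\mu$ ($\mu\in Q$), counit $\varepsilon$, and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,
\]
as in \cite{Ja96}. Put $[k]_i=(q_i^k-q_i^{-k})/(q_i-q_i^{-1})$.

The finite-dimensional modules of type $1$ separate the elements of $\U$ \cite[5.11]{Ja96}. The units of $\U$, and hence those of any subalgebra, are scalar multiples of the $K_\mu$. Indeed, $\U$ has a filtration whose associated graded ring is a domain with degree zero part $\F[K_\mu\mid\mu\in Q]$ \cite[\S1.7]{DK90}.

\subsection{Quantum symmetric pairs}\label{sec:qsp}
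Let $(\I=\I_\circ\sqcup\I_\bullet,\tau)$ be the Satake diagram, and let $w_\bullet$ be the longest element of the Weyl group of $\I_\bullet$. The involution $\theta$ acts on $Q$ by $-w_\bullet\tau$. Let $\Is$ be the set of split nodes. Then
\[
i\in\Is\iff\theta(\alpha_i)=-\alpha_i\iff(\alpha_i,Q^\theta)=0 .
\]
Let $\U_\bullet$ be the Hopf subalgebra generated by $E_j,F_j$ ($j\in\I_\bullet$) and $K_\mu$ ($\mu\in Q^\theta$). Let $\U_\bullet^{\geq}$ be the subalgebra generated by these $E_j$ and $K_\mu$. The algebra $\Ui$ is generated by $\U_\bullet$ and
\[
B_i=F_i+\varsigma_i\mathrm{T}_{w_\bullet}(E_{\tau i})K_i^{-1},\qquad i\in\I_\circ .
\]
Set $B_j=F_j$ for $j\in\I_\bullet$. We take $\varsigma_i\in\pm q^{\mathbb Z}$ as in \cite[Definition 3.5]{BW18}, with $\varsigma_i=q_i^{-1}$ for $i\in\Is$. Other parameters give isomorphic $\F$-algebras \cite[\S2.5]{Wa21}.

Grade $\U$ by $\deg F_i=1$ and $\deg E_i=-1$ for $i\in\I_\circ$, with all other generators in degree $0$. We use the following facts from \cite[Propositions 5.2, 6.2 and Theorem 7.1]{Ko14}.
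\begin{itemize}
\item[(B1)] For $i\in\I_\circ$, we have $\Delta(B_i)-B_i\otimes K_i^{-1}\in\U^{\geq}_\bullet\otimes\U$.
\item[(B2)] The top homogeneous component of any nonzero element of $\Ui$ lies in $\U_\bullet^{\geq}\U^-$.
\item[(B3)] The algebra $\Ui$ is generated over $\U^\geq_\bullet$ by the $B_i$ ($i\in\I$), subject to
\[
K_\mu B_i=q^{-(\mu,\alpha_i)}B_iK_\mu,\qquad [E_j,B_i]=\delta_{ij}\frac{K_j-K_j^{-1}}{q_j-q_j^{-1}}\quad(\mu\in Q^\theta,\ j\in\I_\bullet),
\]
and one Serre relation for each pair $i\neq j$. This relation involves only $B_i$, $B_j$ and $\U_\bullet^\geq$. Under conjugation by the $K_\mu$ it has the weight of $B_i^{1-a_{ij}}B_j$.
\end{itemize}
For $i\neq j$ in $\Is$, the Serre relation \cite[Theorem 7.1]{Le03} factorises. Let $x$ and $y$ be left and right multiplication by $B_i$. Set $p_0=x-y$ and
\[
p_k=x^2-(q_i^k+q_i^{-k})xy+y^2-[k]_i^2\qquad(k>0).
\]
Then the relation is
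\begin{equation}\label{eq:serre}
\Big(\prod_k p_k\Big)B_j=0,\qquad\text{where }0\leq k\leq-a_{ij},\quad k\equiv a_{ij}\bmod 2 .
\end{equation}

\subsection{Specialisation}\label{sec:sp}
Let $\A$ be a valuation ring of $\F$ containing $\C[q^{\pm1/2}]$, whose maximal ideal $\m$ contains $q^{1/2}-1$. Its residue field is $\C$. A bar will denote reduction modulo $\m$.

Let ${}_\A\U$ be the $\A$-span of the PBW monomials in the $K_\mu$ and the rescaled root vectors $(q_\beta-q_\beta^{-1})E_\beta$ and $(q_\beta-q_\beta^{-1})F_\beta$. This subalgebra is stable under the braid group and under
\[
\{a,b\}=(ab-ba)/(q-1).
\]
Its reduction is the coordinate ring of the dual Poisson group $G^*$. The reductions of ${}_\A\U^+$ and ${}_\A\U^-$ are generated, as Poisson algebras, by the rescaled simple root vectors. For these facts see \cite[\S7]{DKP92} and \cite[\S2 and the proof of Lemma 3.4]{So24}. Put ${}_\A\Ui=\Ui\cap{}_\A\U$. Its reduction embeds in that of ${}_\A\U$.

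Let $(V,\rho)$ be the simple $\U$-module whose highest weight is the highest root. Let $V_\A$ be the lattice generated from a highest weight vector by the $F_i$. Then $V_\A/\m V_\A=\g$, and $E_i$, $F_i$, $(K_i-1)/(q_i-1)$ reduce to $\ad e_i$, $\ad f_i$, $\ad h_i$. For $i\in\I_\circ$ the operator $B_i$ reduces to $\ad(f_i+\theta f_i)$. If $i\in\Is$, then $\theta f_i=e_i$.

Let $G\subset GL(\g)$ be the adjoint group. Let $P^\pm$ be the standard opposite parabolic subgroups associated with $\I_\bullet$. They are exchanged by $\theta$.

\subsection{K-matrices}
Let $R$ be the universal R-matrix, normalised as in \cite{Ko20}. Let $L$ and $L'$ be the images of $R$ and $R_{21}$ in $\U\otimes\End V$.

\begin{thm}[{\cite[\S7]{BK19}, \cite[\S3]{Ko20}}]\label{thm:K}
There is an invertible $\kappa\in\End V$ with the following properties.
\begin{itemize}
\item[(i)] It commutes with $\rho(\Ui)$, and $\kappa V_\lambda\subset\sum_{\mu\geq\theta(\lambda)}V_\mu$.
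\item[(ii)] The element $\K=L'(1\otimes\kappa)L$ lies in $\Ui\otimes\End V$, and it commutes with $(\id\otimes\rho)\Delta(\Ui)$.
\end{itemize}
\end{thm}

Here $\kappa$ is the universal K-matrix on $V$, composed with the operator on $V$ which implements the diagram automorphism of \emph{loc.\ cit.} We rescale $\kappa$ so that it preserves $V_\A$ and $\overline\kappa\neq0$.

For $m\geq1$, the partial quantum trace
\begin{equation}\label{eq:z}
z_m=(\id\otimes\tr)\big(\K^m\,(1\otimes\rho(u))\big)
\end{equation}
is central in $\Ui$. Here $u$ is the element $K_\mu$ which defines the quantum trace. Indeed, $z_m$ acts on any $\Ui$-module $M$ as the composite of the $\Ui$-linear maps
\[
M\longrightarrow M\otimes V\otimes V^*\xrightarrow{\ \K^m\otimes1\ }M\otimes V\otimes V^*\longrightarrow M .
\]

\section{Proof of the main theorem}

A \emph{character} is an algebra homomorphism to the base field. The characters of a finitely generated algebra form an affine variety, denoted by $\Gamma$.

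\subsection{Hopf-theoretic preparations}
Let $H$ be a finitely generated Hopf or quasi-Hopf algebra over an algebraically closed field, with comultiplication $\Delta_H$ and counit $\mathbf 1\in\Gamma$. For $\gamma\in\Gamma$ put $\omega_\gamma=(\gamma\otimes\id)\Delta_H$. Then $\omega_{\mathbf 1}=\id$ and $\mathbf 1\circ\omega_\gamma=\gamma$. For each $h\in H$, the map $\gamma\mapsto\omega_\gamma(h)$ is a morphism from $\Gamma$ to a finite-dimensional subspace of $H$.

\begin{lemma}\label{le:hopf}
\begin{itemize}
\item[(i)] Each $\omega_\gamma$ is an automorphism. Hence $\mathrm{Aut}(H)$ is transitive on $\Gamma$, and $\Gamma$ is smooth and equidimensional.
\item[(ii)] If $M\neq0$ is a finite-dimensional module, then $\omega_\gamma^*M\cong M$ for only finitely many $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Finite-dimensional modules have duals, so the characters form a group under the tensor product. By (quasi-)coassociativity, $\omega_\gamma\omega_{\gamma^{-1}}$ is an inner automorphism for every $\gamma$. This gives (i).

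We have $\omega_\gamma^*M=\gamma\otimes M$ and $\Hom_H(\gamma\otimes M,M)\cong\Hom_H(\gamma,M\otimes M^*)$. Only finitely many characters embed in $M\otimes M^*$, which gives (ii).
\end{proof}

\subsection{Characters}
Let $\Gamma_1$ be the set of characters $\chi$ of $\Ui$ such that $\chi(K_\mu)=1$ for all $\mu\in Q^\theta$. Put $b_i(\chi)=(q_i-q_i^{-1})\chi(B_i)$.

\begin{lemma}\label{le:char}
Every $\chi\in\Gamma_1$ agrees with $\varepsilon$ on $\U_\bullet$ and vanishes on $B_i$ for $i\notin\Is$. The map $\chi\mapsto(b_i(\chi))_{i\in\Is}$ identifies $\Gamma_1$ with the set of tuples $(b_i)$ satisfying the following condition. Whenever $i\neq j$, $a_{ij}$ is odd and $b_j\neq0$, we have
\begin{equation}\label{eq:b}
b_i=\pm\sqrt{-1}\,\big(q_i^{k/2}+q_i^{-k/2}\big)\quad\text{for some odd $k$ with $1\leq k\leq-a_{ij}$}.
\end{equation}
\end{lemma}

\begin{proof}
A character vanishes on every element of nonzero weight for conjugation by the $K_\mu$, $\mu\in Q^\theta$. This proves the first assertion.

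Conversely, assign arbitrary scalars to the $B_i$ with $i\in\Is$, and the values of $\varepsilon$ to the other generators. The relations of the first two kinds in (B3) hold. A Serre relation with $i,j\notin\Is$ holds because it holds for $\varepsilon$. If exactly one of $i,j$ is split, the relation has nonzero weight. Each of its monomials then contains a generator of nonzero weight, and so vanishes.

It remains to consider \eqref{eq:serre}. On the diagonal $x=y$ we have $p_0=0$, and
\[
p_k=-(q_i^{k/2}-q_i^{-k/2})^2x^2-[k]_i^2\qquad(k>0).
\]
This gives \eqref{eq:b}.
\end{proof}

For $i\in\Is$, let $\sigma_i$ be the automorphism of $\U$ which acts on the weight space of weight $\mu$ by $(-1)^{\langle h_i,\mu\rangle}$. Since $\theta(h_i)=-h_i$, it preserves $\Ui$, and $\sigma_i(B_j)=(-1)^{a_{ij}}B_j$.

\begin{lemma}\label{le:sign}
The automorphism $\sigma_i$ fixes all units and all central elements of $\Ui$.
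\end{lemma}

\begin{proof}
The claim on units is clear. Let $L(m)$ be the simple module of dimension $m+1$ and type $1$ for the quantum $\mathfrak{sl}_2$ at the node $i$. We have $\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes B_i$. So if $B_iv=[k]_iv$, then $B_i$ acts on $v\otimes L(1)$ by
\[
\begin{pmatrix}q_i^{-1}[k]_i&1\\1&q_i[k]_i\end{pmatrix},
\]
whose eigenvalues are $[k\pm1]_i$. As $L(m)\subset L(1)^{\otimes m}$, the operator $B_i$ is diagonalisable on $L(m)$, with eigenvalues of the form $[k]_i$, $k\equiv m\bmod2$.

The scalars $[k]_i$, $k\in\mathbb Z$, are pairwise distinct. Hence on any finite-dimensional $\U$-module of type $1$, the operator $(-1)^{h_i}$ is a polynomial in $B_i$. This operator implements $\sigma_i$. If $z$ commutes with $B_i$, then $\sigma_i(z)-z$ therefore acts by zero on all these modules, and so it is zero.
\end{proof}

\subsection{The integral form}

\begin{lemma}\label{le:lat}
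If $\chi\in\Gamma_1$ and $b_i(\chi)\in\A$ for all $i\in\Is$, then $\chi({}_\A\Ui)\subset\A$.
\end{lemma}

\begin{proof}
Let $\mathcal L\subset{}_\A\Ui$ be the smallest $\A$-subalgebra which is stable under $\{\,,\}$ and contains
\[
(q_i-q_i^{-1})B_i\ \ (i\in\I),\qquad(q_j-q_j^{-1})E_j\ \ (j\in\I_\bullet),\qquad K_\mu\ \ (\mu\in Q^\theta).
\]
The character $\chi$ vanishes on brackets, so $\chi(\mathcal L)\subset\A$. We show that $\mathcal L={}_\A\Ui$.

Let $0\neq b\in{}_\A\Ui$, and let $b^{\rm top}$ be its top component. By (B2) it has degree $d\geq0$. By (B2) and the PBW basis, it lies in $(\U_\bullet^\geq\cap{}_\A\U)\cdot{}_\A\U^-$.

Apply Nakayama's lemma to the weight spaces of ${}_\A\U^\pm$. The Poisson generation recalled in \S\ref{sec:sp} shows that $b^{\rm top}$ is an $\A$-linear combination of iterated products and brackets, each of degree $d$. These are formed from the $K_\mu$ ($\mu\in Q^\theta$), the rescaled $E_j$ ($j\in\I_\bullet$) and the rescaled $F_i$ ($i\in\I$).

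Replacing each $F_i$ by $B_i$ gives $b'\in\mathcal L$ with top component $b^{\rm top}$. Then $b-b'\in{}_\A\Ui$ is zero or has smaller degree. We conclude by induction on $d$.
\end{proof}

\subsection{Central characters}
The next proposition is the main step.

\begin{prop}\label{prop:centre}
Let $\chi\in\Gamma_1$ satisfy $b_i(\chi)\in\A$ for all $i\in\Is$. If $\chi$ and $\varepsilon$ agree on the centre of $\Ui$, then $b_i(\chi)\in\m$ for all $i\in\Is$.
\end{prop}

\begin{proof}
{\it (a) After rescaling $\kappa$ by a unit of $\A$, we have $\overline\kappa=\theta$.}

By Theorem~\ref{thm:K}(i), the operator $N=\overline\kappa\theta^{-1}$ commutes with $\ad\kk$ and does not lower weights. In particular it acts on the highest root vector by a scalar $c$.

Suppose that $N-c\neq0$, and let $N_0$ be its component of lowest height. For white $i$, the element $f_i+\theta f_i$ lies in $\kk$, and $\theta f_i$ has positive height. For black $i$, we have $f_i\in\kk$. Hence $N_0$ commutes with every $\ad f_i$. It also kills the highest root vector, which generates $\g$ under the $\ad f_i$. So $N_0=0$, a contradiction. Thus $N=c$, and $c\neq0$.

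\smallskip
{\it (b) We have $\K\in{}_\A\Ui\otimes\End V_\A$. For one $P\in\{P^+,P^-\}$, the reduction $\overline\K$ maps $G^*$ into $P\theta$.}

The R-matrix is the product of a Cartan factor and of $q$-exponentials of $\pm(q_\beta-q_\beta^{-1})F_\beta\otimes E_\beta$, up to exchanging the two tensor factors \cite[8.30]{Ja96}. The Cartan factor acts on $\U\otimes V_\mu$ by $K_{\pm\mu}\otimes1$. All $q$-factorials are units of $\A$. Hence $L$ and $L'$ lie in ${}_\A\U\otimes\End V_\A$.

At any point of $G^*$, one of $\overline L,\overline{L'}$ is a product of a torus element and exponentials $\exp(t\ad e_\beta)$. The other is a product of a torus element and exponentials $\exp(t\ad f_\beta)$. So they take values in $P$ and $P'$, where $\{P,P'\}=\{P^+,P^-\}$, and we may name these so that $\overline{L'}\in P$. By (a), $\overline\K$ takes values in $P\theta P'=P\theta$.

\smallskip
By Lemma~\ref{le:lat} and (b), the operator $(\chi\otimes\id)(\K)$ preserves $V_\A$. Let $A\in\End\g$ be its reduction.

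\smallskip
{\it (c) The operator $A$ has the same characteristic polynomial as $\theta$, and $A\in P\theta$.}

We have $(\varepsilon\otimes\id)(\K)=\kappa$, and $\rho(u)$ reduces to the identity. Reducing the equality $\chi(z_m)=\varepsilon(z_m)$ for the central elements \eqref{eq:z} gives $\tr A^m=\tr\theta^m$ for all $m\geq1$. This proves the first claim. In particular $A$ is invertible.

Let $f$ be a polynomial on $\End\g$ which vanishes on $P\theta$. By (b), $f(\overline\K)$ is zero in the reduction of ${}_\A\U$, hence in that of ${}_\A\Ui$. Applying the reduction of $\chi$ gives $f(A)=0$. As $P\theta$ is closed in $GL(\g)$, we get $A\in P\theta$. In particular $A$ is an automorphism of $\g$.

\smallskip
{\it (d) The automorphism $A$ fixes the elements}
\[
y_i=f_i+\theta f_i-\tfrac12\,\overline{b_i(\chi)}\,h_i\qquad(i\in\I_\circ),
\]
{\it and $\dim\g^A\geq\dim\kk$.}

Put $\iota_\chi=(\chi\otimes\id)\Delta:\Ui\to\U$. By Theorem~\ref{thm:K}(ii), $(\chi\otimes\id)(\K)$ commutes with $\rho(\iota_\chi(\Ui))$. By Lemma~\ref{le:char} and (B1), the map $\iota_\chi$ is the identity on $\U_\bullet$, and
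\[
\iota_\chi\big(B_i-\chi(B_i)\big)=B_i+b_i(\chi)\,\frac{K_i^{-1}-1}{q_i-q_i^{-1}} .
\]
On $V_\A$ this element reduces to $\ad y_i$.

An automorphism of $\g$ which commutes with $\ad y$ fixes $y$. So $A$ fixes the $y_i$, the space $\mathfrak h^\theta$, and the elements $e_j,f_j$ for $j\in\I_\bullet$. Use the grading of \S\ref{sec:qsp} on $\g$. The top component of $y_i$ is $f_i$. Hence the top components of the elements of $\g^A$ span a space containing $\mathfrak n_\bullet^+\oplus\mathfrak h^\theta\oplus\mathfrak n^-$, where $\mathfrak n^+_\bullet$ is generated by the $e_j$, $j\in\I_\bullet$. This space has dimension $\dim\kk$ by the Iwasawa decomposition.

\smallskip
{\it (e) We have $A^2=1$.}

Write the Jordan decomposition as $A=S\exp(\ad n)$, with $n\in\g^S$ nilpotent. By (c), $S^2=1$ and $\dim\g^S=\dim\kk$. Since $\g^A\subset\g^S$, step (d) gives $\g^A=\g^S$. So $n$ commutes with $\g^S$.

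For $y\in\g^S$ the operator $\ad n\ad y$ is then nilpotent. Thus $n$ is orthogonal to $\g^S$ for the Killing form. This form is non-degenerate on $\g^S$, so $n=0$.

\smallskip
{\it (f) We have $\overline{b_i(\chi)}=0$ for $i\in\Is$.}

Write $A=p\theta$ with $p\in P$. Let $\mathfrak p,\mathfrak p'$ be the Lie algebras of $P,P'$. Then $A(\mathfrak p')=\mathfrak p$, and (e) gives $A(\mathfrak p)=\mathfrak p'$. So $p$ normalises $\mathfrak p'$, and it lies in the Levi subgroup $P\cap P'$.

For $i\in\Is$, this subgroup fixes $h_i$ and rescales $e_i$ and $f_i$, because $i$ has no black neighbour. Therefore $Ah_i=-h_i$, and $A$ preserves $\C e_i+\C f_i$. The equality $Ay_i=y_i$ now gives the claim.
\end{proof}

\subsection{Quasi-split type AIII}
Let $\g$ be of type $A_n$, $n\geq2$, with $\I_\bullet=\emptyset$ and $\tau i=n+1-i$. In this subsection $e_i$, $f_i$ and $k_i$, for $1\leq i\leq n/2$, denote suitable scalar multiples of $B_{\tau i}$ and $B_i$, and the element $K_iK_{\tau i}^{-1}$. We use the presentations in \cite[\S2.1 and \S6.1]{BW18a}.

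\begin{prop}\label{prop:odd}
If $n=2r-1$ with $r\geq2$, then $\Ui$ has no quasi-Hopf algebra structure.
\end{prop}

\begin{proof}
The generators are $e_i,f_i,k_i^{\pm1}$ ($1\leq i<r$), which satisfy the relations of $U_q(\mathfrak{sl}_r)$, and $t=B_r$. The element $t$ commutes with all $k_i$, and with $e_i,f_i$ for $i\leq r-2$. For $x\in\{e_{r-1},f_{r-1}\}$ we have
\[
x^2t-[2]xtx+tx^2=0,\qquad t^2x-[2]txt+xt^2=x .
\]
A character has $e_i=f_i=0$, $k_i=\pm1$, and $t$ arbitrary. So every component of $\Gamma$ is an affine line.

Let $W$ be the vector representation of $U_q(\mathfrak{sl}_r)$, with weight basis $v_1,\dots,v_r$. In any extension of $W$ to $\Ui$, the element $t$ acts by one scalar $\alpha$ on $v_1,\dots,v_{r-1}$ and by a scalar $\beta$ on $v_r$. The remaining relations amount to
\begin{equation}\label{eq:conic}
(\alpha-q\beta)(\alpha-q^{-1}\beta)=1 .
\end{equation}
Fix such an extension $M$. Suppose that $\Ui$ is quasi-Hopf, and let $\gamma$ run over the line $\Gamma^\circ\subset\Gamma$ through $\mathbf 1$.

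The trace of any element of $\Ui$ on $\omega_\gamma^*M$ is a polynomial in $\gamma$. The algebra $U_q(\mathfrak{sl}_r)$ has finitely many modules of dimension $r$, all semi-simple. So the traces of its elements are constant, and $\omega_\gamma^*M$ restricts to $W$ for every $\gamma$.

The corresponding scalars $\alpha(\gamma)$ and $\beta(\gamma)$ are the traces of $\pi_1t$ and $\pi_rt$. Here $\pi_j\in U_q(\mathfrak{sl}_r)$ acts on $W$ as the projection onto $v_j$. Thus they are polynomials in $\gamma$, and by \eqref{eq:conic} they are constant. Hence $\omega_\gamma^*M\cong M$ for all $\gamma\in\Gamma^\circ$. This contradicts Lemma~\ref{le:hopf}(ii).
\end{proof}

\begin{prop}\label{prop:even}
If $n=2r$ with $r\geq1$, then $\Ui$ has no quasi-Hopf algebra structure.
\end{prop}

\begin{proof}
The generators $e_i,f_i,k_i^{\pm1}$ ($1\leq i\leq r$) satisfy the relations of $U_q(\mathfrak{sl}_{r+1})$, with two changes. Conjugation by $k_r$ multiplies $e_r$ by $q^3$ and $f_r$ by $q^{-3}$. The relation for $[e_r,f_r]$ is replaced by
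\begin{equation}\label{eq:bkl}
\begin{aligned}
e_r^2f_r-[2]e_rf_re_r+f_re_r^2&=-[2]\,e_r\,\phi(k_r),\\
f_r^2e_r-[2]f_re_rf_r+e_rf_r^2&=-[2]\,\phi(k_r)\,f_r,
\end{aligned}
\end{equation}
where $\phi(z)=cz+c'z^{-1}$ with $cc'\neq0$. A character has $e_i=f_i=0$, $k_i=\pm1$ for $i<r$, and $k_r\in\F^\times$ arbitrary.

For $z\in\F^\times$ define a module $M_z$ with basis $v_0,\dots,v_r$ as follows. Put
\[
e_iv_i=v_{i-1},\qquad f_iv_{i-1}=v_i\ \ (i<r),\qquad f_rv_{r-1}=\phi(z)v_r,
\]
and let $e_i,f_i$ kill the other basis vectors. Put $k_iv_r=v_r$ for $i<r$ and $k_rv_r=zv_r$; this determines the weights of all $v_j$. The relations are immediate. The weights of $e_1,\dots,e_r$ are linearly independent. So the $v_j$ have distinct weights, and $M_z$ is simple when $\phi(z)\neq0$. Fix such a $z$.

Suppose that $\Ui$ is quasi-Hopf, and let $\Gamma^\circ\cong\F^\times$ be the component of $\mathbf 1$. Each $\omega_\gamma(k_i)$ is a unit, hence a multiple of some $K_\mu$. By irreducibility of $\Gamma^\circ$, it is a multiple of $k_i$ for $\gamma\in\Gamma^\circ$. Applying $\mathbf 1$ gives
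\[
\omega_\gamma(k_i)=\frac{\gamma(k_i)}{\mathbf 1(k_i)}\,k_i .
\]
So we can choose $\gamma$ such that the simple module $M'=\omega_\gamma^*M_z$ has the weights of $M_{z'}$, where $\phi(z')=0$.

In $M'$, the weights force $e_i$ to vanish except on $v_i$, and $f_i$ to vanish except on $v_{i-1}$. They also force $e_rv_r=\alpha v_{r-1}$ and $f_rv_{r-1}=\beta v_r$ for some scalars $\alpha,\beta$. The first relation in \eqref{eq:bkl}, applied to $v_r$, gives $\alpha^2\beta=0$. Then $v_r$, or else $v_0,\dots,v_{r-1}$, spans a proper submodule. This is a contradiction.
\end{proof}

\subsection{The final proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\g=\mathfrak{sl}_2$, then $\Ui=\F[B_1]$ is a Hopf algebra. Let $\g$ have rank at least $2$, and suppose that $\Ui$ is quasi-Hopf. By the list of Satake diagrams \cite{Ar62}, one of the following holds.
\begin{itemize}
\item[(1)] The diagram is quasi-split of type AIII.
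\item[(2)] The diagram is split of type $B_n$ ($n\geq2$) or $C_n$ ($n\geq3$).
\item[(3)] The set $\Is$ is non-empty, and every $i\in\Is$ has a neighbour $j\in\Is$ with both $a_{ij}$ and $a_{ji}$ odd.
\end{itemize}
Indeed, if $|\Is|\geq2$ then $\Is$ is connected, and it is simply laced unless $\Is=\I$. Case (3) includes the split types $F_4$ and $G_2$, and the quasi-split types $D_n$ and $E_6$.

\smallskip
{\it (a) Case (1) is impossible.}

This is the content of Propositions \ref{prop:odd} and \ref{prop:even}.

\smallskip
{\it (b) Case (2) is impossible.}

Here $Q^\theta=0$, so Lemma~\ref{le:char} describes all of $\Gamma$. Number the nodes so that $n$ is the end node at the double bond.

In type $B_2$, the variety $\Gamma$ is the union of the line $b_2=0$ and of two lines $b_1=\mathrm{const}$, so it is singular. In type $B_n$ with $n\geq3$, it consists of the isolated point $0$ and of lines on which $b_n$ is free. In type $C_n$, it consists of the line $b_1=\dots=b_{n-1}=0$ and a non-empty finite set of other points. Each case contradicts Lemma~\ref{le:hopf}(i).

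\smallskip
Assume now that we are in case (3). Let $C\subset\Ui$ be the subalgebra generated by the centre and the units. It is stable under all automorphisms. By Lemma~\ref{le:hopf}(i), the non-empty fibres of the restriction map $\chi\mapsto\chi|_C$ all have the same cardinality.

\smallskip
{\it (c) The fibre containing $\varepsilon$ has one element.}

Suppose $\chi|_C=\varepsilon|_C$. Then $\chi\in\Gamma_1$. Let $i\in\Is$ with $b_i(\chi)\neq0$, and let $j$ be a neighbour as in (3). Lemma~\ref{le:char}, applied to $(j,i)$, gives $b_j(\chi)\neq0$. Applied to $(i,j)$, it then shows that $b_i(\chi)$ has the form \eqref{eq:b}.

So each $b_i(\chi)$ is either zero or a unit of $\A$. By Proposition~\ref{prop:centre} they are all zero, and $\chi=\varepsilon$.

\smallskip
{\it (d) Some fibre has at least two elements.}

By Lemma~\ref{le:char} there is $\chi\in\Gamma_1$ with $b_i(\chi)=\sqrt{-1}\,(q_i^{1/2}+q_i^{-1/2})$ for all $i\in\Is$. Take neighbours $i,j$ as in (3). The characters $\chi$ and $\chi\circ\sigma_i$ differ on $B_j$. They agree on $C$ by Lemma~\ref{le:sign}.

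\smallskip
Steps (c) and (d) are incompatible, and the theorem follows.
\end{proof}

\section{Examples: the Gavrilik--Klimyk and \texorpdfstring{$q$}{q}-Onsager algebras}\label{ex}

In this section $q$ is a nonzero complex number, and the base field is $\C$.

\subsection{The algebra \texorpdfstring{$U'_q(\mathfrak{so}_n)$}{U'q(so n)}}
This algebra has generators $I_1,\dots,I_{n-1}$. They commute when $|i-j|>1$, and satisfy
\[
I_i^2I_j-(q+q^{-1})I_iI_jI_i+I_jI_i^2=-I_j\qquad(|i-j|=1).
\]
An explicit Casimir element takes the place of Proposition~\ref{prop:centre}.

\begin{proof}[Proof of Theorem \ref{GK}]
Put $s=q^{1/2}-q^{-1/2}$. The characters are $\varepsilon$, which vanishes on all $I_i$, and the $2^{n-1}$ characters $\chi$ with $\chi(I_i)=\pm s^{-1}$ for all $i$.

For $k<l$ define $I^\pm_{k+1,k}=I_k$ and
\[
I^\pm_{l,k}=q^{\pm1/2}I_kI^\pm_{l,k+1}-q^{\mp1/2}I^\pm_{l,k+1}I_k\qquad(l>k+1).
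\]
By \cite{GI00}, the element $\Omega=\sum_{1\leq k<l\leq n}q^{k+l-n-1}I^+_{l,k}I^-_{l,k}$ is central. Clearly $\varepsilon(\Omega)=0$. For $\chi\neq\varepsilon$ we have $\chi(I^+_{l,k}I^-_{l,k})=(-1)^{l-k-1}s^{-2}$. With $y=-q$, this gives
\[
\chi(\Omega)=\frac{(-1)^n}{s^2}\sum_{k<l}y^{k+l-n-1}
=\frac{(-1)^ny^{2-n}}{s^2}\cdot\frac{(1-y^n)(1-y^{n-1})}{(1-y)(1-y^2)}\neq0 .
\]
So no other character agrees with $\varepsilon$ on the centre.

The assignment $I_i\mapsto\sqrt{-1}\,B_i$ embeds $U'_q(\mathfrak{so}_n)$ in $U_q(\mathfrak{sl}_n)$ \cite{No96,IK05}. The proof that $\sigma_1$ fixes the centre (Lemma~\ref{le:sign}) only needs $q$ not to be a root of unity. Hence any $\chi\neq\varepsilon$ agrees on the centre with $\chi\circ\sigma_1$, which differs from $\chi$ on $I_2$. So no automorphism takes $\varepsilon$ to $\chi$, and Lemma~\ref{le:hopf}(i) applies.
\end{proof}

\subsection{The \texorpdfstring{$q$}{q}-Onsager algebra}
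This is the split $\imath$quantum group of type $A_1^{(1)}$. It has generators $B_0,B_1$ and the two relations \eqref{eq:serre} with $a_{01}=a_{10}=-2$.

\begin{prop}
If $q^4\neq1$, the $q$-Onsager algebra has no Hopf or quasi-Hopf algebra structure.
\end{prop}

\begin{proof}
Every pair $(a,b)\in\C^2$ defines a character. Consider an extension between distinct characters $(a,b)$ and $(a',b')$, written as a pair of upper triangular matrices. Then $[B_0,B_1]$ acts by $\left(\begin{smallmatrix}0&w\\0&0\end{smallmatrix}\right)$, and the extension splits if and only if $w=0$. The two relations become
\[
p_2(a,a')\,w=0,\qquad p_2(b,b')\,w=0 .
\]
So a non-split extension exists if and only if $p_2(a,a')=p_2(b,b')=0$.

For general $(a,b)$ there are four such $(a',b')$. If $a^2=-4(q-q^{-1})^{-2}$, then $p_2(a,\cdot)$ has a double root and there are at most two. This number is invariant under automorphisms, so they are not transitive on characters. Lemma~\ref{le:hopf}(i) concludes the proof.
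\end{proof}

\end{document}
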